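\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Pat}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\lie}{\mathfrak t}

\title[Recovering linear compartmental models]{Linear compartmental models: recovering the graph and its rates from a bounded number of compartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when input-output data from a few compartments determine an entire linear compartmental model, including its graph. Consider a bidirectional model in which each compartment has at most $\Delta$ neighbors and no unmeasured compartment is a leaf. We prove that it suffices for each cycle to be joined to the input-output compartments by $K(\Delta)$ disjoint paths, however large the model is. For generic rates, no other graph with at most as many edges then fits the data, and with at most one leak the rates are globally identifiable up to symmetries of the model. In particular, a bounded number of compartments determines most regular graphs of a given degree. The proof combines three operations on models, a packing theorem from rigidity theory, and a general criterion that derives global identifiability from rank conditions on submodels. The criterion can be checked in randomized polynomial time, and it also shows that four compartments determine a rectangular grid of any size.
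\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A model is identifiable if its parameters can be inferred from perfect input-output data. It is locally identifiable if finitely many parameter vectors fit the data, and globally identifiable if only one does. Both notions presuppose that the structure of the model is known. For a linear compartmental model this structure is a graph, and typically most of its vertices can be neither driven nor measured.

Here we investigate the following question: \emph{When do a few compartments determine the whole model, both its rates and its graph?} Gross, Harrington, Meshkat, and Shiu~\cite{GHMS} proposed to find out which models are identifiable by studying operations that transfer identifiability from one model to another. They also pointed out that the graph is often uncertain in applications. The recent survey~\cite{survey} lists three related problems: to go beyond trees and cycles, to recognize global identifiability, and to determine how few inputs and outputs suffice.

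Graph-based results on compartmental models mostly concern local identifiability. They cover inductively strongly connected models~\cite{MS,MSE}, bidirectional trees with one input and one output~\cite{BGMSS}, and directed cycles (see~\cite{survey}). There are also algorithms that add inputs and outputs until a given model becomes identifiable~\cite{GGMS}. Global identifiability has been analyzed for special families, notably catenary and mammillary models~\cite{Cobelli,Clemens}, and Bortner and Meshkat~\cite{BMindist} give conditions under which different graphs \emph{cannot} be told apart.

The closest general uniqueness theorems concern symmetric systems. If the graph is known and the accessible vertices form a zero forcing set, then the weights are determined~\cite{BurgarthMaruyama,vanWaarde}. Bl{\aa}sten, Isozaki, Lassas, and Lu~\cite{BILL} also recover the graph, within the class of graphs satisfying their two-points condition. These theorems need no genericity assumption, but they work inward from the accessible vertices, and so can require many of them. In an expander, for instance, a zero forcing set contains a constant fraction of all vertices.

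We show that for generic rates a bounded number can be enough. We consider \emph{bidirectional} models, in which every flow has a reverse flow with an independent rate, and we view their graphs as undirected. The inputs and outputs are placed in a set $S$ of \emph{terminals}, and the other compartments are \emph{hidden}. Given such a model $\M$ and values of its parameters, a \emph{rival} is a linear compartmental model, together with parameter values, that has the same terminals, the same transfer function, no more directed edges than $\M$, and no isolated hidden compartment. A rival need not be bidirectional, and it may have any number of compartments and leaks. Let $\operatorname{Aut}(\M)$ denote the group of automorphisms of the graph that fix every terminal and preserve the set of leaks.

\begin{theorem}\label{thm:main}
For every $\Delta\ge 3$ there is an integer $K=K(\Delta)$ with the following property. Let $\M$ be a connected bidirectional model with terminal set $S\neq\emptyset$, in which every compartment has at most $\Delta$ neighbors and every hidden compartment has at least two. Assume that every cycle is joined to $S$ by $K$ vertex-disjoint paths. Then the following hold for generic parameter values.
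\begin{enumerate}
\item After its hidden compartments are relabeled, every rival has the same graph as $\M$, and differs from $\M$ only by a rescaling of the hidden state variables.
\item If $\M$ and the rival each have at most one leak, or both have leaks only in $S$, then all their rates agree.
\item If $\M$ has at most one leak, or has leaks only in $S$, then the fiber of the coefficient map is a single orbit of $\operatorname{Aut}(\M)$. So, $\M$ is generically globally identifiable if and only if $\operatorname{Aut}(\M)$ is trivial.
\end{enumerate}
Cycles that use an edge between two terminals may be exempted from the hypothesis.
\end{theorem}

The hypothesis says that no small set of compartments cuts a cycle off from the terminals. It involves neither the size of the model nor any expansion property. It does force the cycles to be long, and our value $K=\Delta^{358}$ is surely far from optimal. However, we derive Theorem~\ref{thm:main} from a criterion (Theorem~\ref{thm:spread}) that involves no large constants, allows short cycles, and can be tested on a given model. Table~\ref{table:families} lists some consequences.

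\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
{\bf Graph} & {\bf Zero forcing needs} & {\bf Terminals that suffice here}\\ \hline
Large-girth expander, $n$ vertices & $\Omega(n)$ & $O(1)$, placed anywhere (Corollary~\ref{cor:expander})\\
Random regular, $n$ vertices & $\Omega(n)$ & $O(1)$ in probability (Example~\ref{ex:random})\\
$m\times n$ grid & $\min(m,n)$ & $4$ (Proposition~\ref{prop:grid})\\ \hline
\end{tabular}
\medskip
\caption{Families of bounded degree for which a bounded number of terminals determines the graph and the rates.}\label{table:families}
\end{table}

Following the approach of~\cite{GHMS}, we build large models from small ones. We use three operations: adding a compartment, splitting a compartment, and attaching a leaf to every hidden compartment. Several of our ideas come from the rigidity theory of bar-joint frameworks. The first two operations are analogues of Henneberg's vertex addition and Whiteley's vertex splitting~\cite{Whiteley}. Our criterion is modeled on Tanigawa's theorem that vertex-redundant rigidity implies global rigidity~\cite{Tanigawa}. We also rely on a packing theorem of Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi~\cite{GJKV}.

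The paper is organized as follows. Section~\ref{sec:background} contains background. Section~\ref{sec:operations} introduces the three operations, and Section~\ref{sec:local} uses them to prove a local version of Theorem~\ref{thm:main}. In Section~\ref{sec:global}, we pass from local to global uniqueness. Examples appear in Section~\ref{sec:examples}, and a discussion in Section~\ref{sec:discussion}.

\section{Background}\label{sec:background}

A \emph{linear compartmental model} consists of a directed graph on a set $V$ of compartments and three sets $In,Out,Leak\subseteq V$. Each edge $j\to i$ carries a rate $a_{ij}$, and each $j\in Leak$ carries a rate $a_{0j}$; all other rates are $0$. The \emph{compartmental matrix} $A$ has entries $A_{ij}=a_{ij}$ for $i\ne j$ and $A_{jj}=-a_{0j}-\sum_{i\neq j}a_{ij}$. The dynamics are
\[
x'(t)=Ax(t)+u(t),\qquad y_i(t)=x_i(t)\quad\text{for } i\in Out,
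\]
with $u_i\equiv 0$ for $i\notin In$. Throughout, $In=Out=S$, and $U:=V\setminus S$ is the set of hidden compartments.

We describe a bidirectional model by a simple undirected graph $G=(V,E)$, so the model has $2|E|$ directed edges, and cycles have length at least $3$. We call $(G,S)$ a \emph{network} if every component of $G$ contains a terminal. We write $N(v)$ for the set of neighbors of $v$, and $G-v$ and $S-v$ for the results of deleting $v$.

A point is \emph{generic} if its coordinates are algebraically independent over $\Q$; the other points form a set of measure zero. We often use the fact that a matrix of polynomials over $\Q$ attains its maximum rank at every generic point.

\subsection{Input-output equations}
For a matrix $A$ with rows and columns indexed by $V$, the \emph{transfer function} $H_A(s)$ is the $S\times S$ block of $(sI-A)^{-1}$. The \emph{input-output equations}~\cite{MSE,GHMS} are
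\[
\det(\partial I-A)\,y_i=\sum_{j\in S}(-1)^{i+j}\det(\partial I-A)_{ji}\,u_j\qquad\text{for } i\in S,
\]
where $\partial=d/dt$, and the subscript $ji$ means that row $j$ and column $i$ are removed. The \emph{coefficient map} $c$ sends $A$ to the list of coefficients of these equations. Knowing $c(A)$ is the same as knowing $\det(sI-A)$ and $H_A$. A model is \emph{generically globally identifiable} if $c$, as a function of the rates, is one-to-one outside a set of measure zero. For strongly connected models with an input, this agrees with identifiability from trajectories~\cite{OPT}.

Let $\T_S$ be the group of invertible complex matrices of the block form $I_S\oplus T_U$. Its Lie algebra $\lie_S$ consists of the matrices whose rows and columns in $S$ vanish. Conjugation by $\T_S$ preserves $c$ and $H_A$. For a directed or undirected graph $G$, let $\Pat(G)$ be the space of complex matrices $A$ such that $A_{ij}=0$ whenever $i\ne j$ and there is no edge from $j$ to $i$. The diagonal is unrestricted.

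A matrix is \emph{minimal} if it is controllable and observable from $S$. We use the following classical facts.
\begin{enumerate}
\item[(R1)] If $A$ is minimal, then its size is the rank of any sufficiently large block Hankel matrix formed from the $S\times S$ blocks of the powers of $A$. If also $A'$ has the same size and $H_{A'}=H_A$, then $A'=TAT^{-1}$ for some $T\in\T_S$~\cite{Kalman}.
\item[(R2)] If every vertex of $G$ can be reached from $S$ and can reach $S$, then a generic $A\in\Pat(G)$ is minimal~\cite{Lin,ShieldsPearson}.
\end{enumerate}

\subsection{Identifiability up to scaling}
Conjugating by a diagonal matrix in $\T_S$ rescales the hidden state variables and preserves $\Pat(G)$. The next definition says that, infinitesimally, there is no other ambiguity. We write $[A,X]=AX-XA$.

\begin{defn}\label{def:rigid}
A network $(G,S)$ is \emph{rigid} if, for generic $A\in\Pat(G)$, every $X\in\lie_S$ with $[A,X]\in\Pat(G)$ is diagonal. Given a set $F$ of additional edges, the network is \emph{rigid with spare edges $F$} if, for generic $A\in\Pat(G)$, every $X\in\lie_S$ with $[A,X]\in\Pat(G+F)$ is diagonal.
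\end{defn}

Diagonal matrices always satisfy these conditions, so it suffices to verify the definition at a single $A\in\Pat(G)$. Rigidity persists when $S$ grows or $F$ shrinks. Edges between terminals are irrelevant, because the $S\times S$ block of $A$ does not enter $[A,X]$.

Rigidity is the ``expected dimension'' property of~\cite{MS,BMpaths}, as the next lemma shows. For one terminal, this commutator formulation is due to Baaijens and Draisma~\cite{BD}.

\begin{lemma}\label{lem:dimension}
For a network $(G,S)$, the set $c(\Pat(G))$ has dimension at most $2|E|+|S|$, with equality if and only if $(G,S)$ is rigid.
\end{lemma}

\begin{proof}
Let $A\in\Pat(G)$ be generic, and let $\mathcal K=\{X\in\lie_S:[A,X]\in\Pat(G)\}$. If $X\in\lie_S$ commutes with $A$, then $XA^re_t=A^rXe_t=0$ for all $r$ and all $t\in S$, so $X=0$ by controllability. Hence $[A,\mathcal K]$ has dimension $\dim\mathcal K$. It lies in the kernel of the differential of $c|_{\Pat(G)}$, so the fiber through $A$ has dimension at least $\dim \mathcal K$. By (R1), this fiber is the intersection of $\Pat(G)$ with the orbit of $A$, whose tangent space is $[A,\lie_S]$. So its dimension at $A$ is also at most $\dim\mathcal K$. Thus $\dim c(\Pat(G))=|V|+2|E|-\dim\mathcal K$. Finally, $\dim\mathcal K\ge|U|$, with equality exactly in the rigid case.
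\end{proof}

\subsection{Disjoint paths}
Disjoint paths are always vertex-disjoint, and a single vertex counts as a path. A set $N\subseteq V$ is \emph{linked to $S$} if there are $|N|$ disjoint paths from $N$ to $S$. The next lemma is a form of the familiar relation between disjoint paths and generic rank (cf.~\cite{HGB}).

\begin{lemma}\label{lem:link}
Let $(G,S)$ be a network, and let $N$ be linked to $S$. Let $A$ be a generic element of $\Pat(G)$, or a compartmental matrix on $G$ with any leak set and generic rates. If a vector $x$ vanishes on $S$ and $x^{\top}A$ vanishes outside $N$, then $x=0$. For generic $A\in\Pat(G)$, the same holds with $Ax$ in place of $x^\top A$.
\end{lemma}

\begin{proof}
It suffices to find one compartmental matrix with the first property; the last sentence follows by transposition. Fix the linking paths. If $j\notin N$ lies on a path, let $\phi(j)$ be its predecessor. If $j$ is hidden and lies on no path, let $\phi(j)$ be a neighbor that is closer to $S$. Give the edges $j\to\phi(j)$ rate $1$, and set all other rates to $0$. The hypothesis gives $x_j=x_{\phi(j)}$ whenever $\phi(j)$ is defined. So $x$ is constant, hence zero, on each path. By induction on the distance to $S$, it vanishes everywhere.
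\end{proof}

\begin{defn}
A network $(G,S)$ is \emph{$k$-anchored} if, for every cycle of $G$, there are $k$ disjoint paths from the cycle to $S$.
\end{defn}

By Menger's theorem, this means that no set of fewer than $k$ vertices \emph{separates} a cycle from $S$, that is, meets all paths from the cycle to $S$. In particular, every cycle has length at least $k$. Deleting a vertex destroys at most one of the $k$ paths. Contracting disjoint connected sets of at most $\ell$ vertices yields a $\lceil k/\ell\rceil$-anchored network, because cycles and separators lift to $G$. (A contracted set is a terminal if it contains one.)

\begin{lemma}\label{lem:fan}
Let $(G,S)$ be a $k$-anchored network in which all hidden vertices have degree at least $2$. If $v\in V$ has degree less than $k$, then $N(v)$ is linked to $S-v$ in $G-v$.
\end{lemma}

\begin{proof}
Otherwise, some $Z\subseteq V-v$ with $|Z|<\deg v$ separates $N(v)$ from $S-v$ in $G-v$. Let $R$ be the set of vertices reachable from $N(v)\setminus Z$ in $G-v-Z$. Then $R$ contains no terminal, and all neighbors of $R\cup\{v\}$ lie in $R\cup Z\cup\{v\}$. The latter set is separated from $S$ by $Z\cup\{v\}$, which has fewer than $k$ vertices, so it induces a forest. Leave $v$ along each of its edges, and continue without backtracking for as long as the walk is in $R$. This gives $\deg v$ paths in the forest that end at distinct vertices of $Z$, which is a contradiction.
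\end{proof}

\section{Results on adding and splitting compartments}\label{sec:operations}

This section presents our three operations. The first extends the addition of leaves~\cite{BGMSS} and is related to the addition of ears~\cite{BD}.

\begin{proposition}[Adding a compartment]\label{prop:add}
Let $(G,S)$ be a network, $F$ a set of additional edges, and $z$ a hidden vertex. Assume that $(G-z,S)$ is a network that is rigid with the spare edges of $F$ not incident to $z$. If the set of neighbors of $z$ in $G+F$ is linked to $S$ in $G-z$, then $(G,S)$ is rigid with spare edges $F$.
\end{proposition}

\begin{proof}
Let $A_0\in\Pat(G-z)$ be generic, and list $z$ last. For
\[
A=\begin{pmatrix}A_0&0\\0&0\end{pmatrix}\quad\text{and}\quad X=\begin{pmatrix}X_0&x\\y^\top&r\end{pmatrix}\in\lie_S,\quad\text{we have}\quad
[A,X]=\begin{pmatrix}[A_0,X_0]&A_0x\\-y^\top A_0&0\end{pmatrix}.
\]
If $[A,X]\in\Pat(G+F)$, then $X_0$ is diagonal by hypothesis, and $x=y=0$ by Lemma~\ref{lem:link}.
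\end{proof}

The second operation reverses the merging of two compartments in rapid equilibrium.

\begin{proposition}[Splitting a compartment]\label{prop:split}
Let $(G,S)$ be a network, and let $ab$ be an edge that lies in no triangle and has at least one hidden end. If the contracted network $G/ab$ is rigid, then so is $(G,S)$.
\end{proposition}

\begin{proof}
We first reduce to the case in which both ends are hidden. If $a$ is a terminal, attach a new terminal $a^*$ as a leaf at $a$, and declare $a$ hidden. This does not affect rigidity. Indeed, in the new network, the conditions on row and column $a^*$ of $[A,X]$ say that row and column $a$ of $X$ vanish off the diagonal. After we subtract $X_{aa}e_ae_a^\top$ from $X$, the remaining conditions are those of the old network. The same applies to $G/ab$.

So, assume that $a,b\in U$. Let $m$ be the merged vertex, and let $A_0\in\Pat(G/ab)$. Write the off-diagonal part of column $m$ of $A_0$ as $\beta_a+\beta_b$, where the summands are supported on the disjoint sets $N(a)-b$ and $N(b)-a$. Likewise, write the off-diagonal part of row $m$ as $\gamma_a+\gamma_b$. For $\theta\neq0,1$ and $\varepsilon\ne0$, add a new index $z$ and define
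\[
\widehat A=\begin{pmatrix}A_0&\beta\\ \gamma&1/\varepsilon\end{pmatrix},\qquad
\beta=(1-\theta)\beta_a-\theta\beta_b,\qquad
\gamma=\frac{\gamma_a}{\theta}-\frac{\gamma_b}{1-\theta}.
\]
Let $T$ act by $\left(\begin{smallmatrix}1&1-\theta\\1&-\theta\end{smallmatrix}\right)$ on the coordinates $(m,z)$, which we identify with $(a,b)$, and by the identity elsewhere. Outside this $2\times2$ block, columns $a,b$ of $T\widehat AT^{-1}$ are $\beta_a$ and $\beta_b$, and rows $a,b$ are $\gamma_a/\theta$ and $\gamma_b/(1-\theta)$. Hence $T\widehat AT^{-1}\in\Pat(G)$, and so $c(\widehat A)\in c(\Pat(G))$.

We now exhibit rational functions of $c(\widehat A)$ that are regular at $\varepsilon=0$. The first is $1/\tau=\varepsilon+O(\varepsilon^2)$, where $\tau=\operatorname{tr}\widehat A$. Next, each determinant in the input-output equations of $\widehat A$ equals $-1/\varepsilon$ times the corresponding determinant for $A_0$, plus terms free of $\varepsilon$. So, at $\varepsilon=0$, the vector $-c(\widehat A)/\tau$ consists of $c(A_0)$ and constants.

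Finally, let $t$ be a terminal at distance $d<\infty$ from $m$. The entry $(\widehat A^{2d+1})_{tt}$ is a coefficient in the expansion of $H_{\widehat A}$ at infinity, so it is a polynomial in $c(\widehat A)$. A closed walk of length $2d+1$ from $t$ can use the loop at $z$ only as its middle step. Therefore
\[
\frac{(\widehat A^{2d+1})_{tt}}{\tau}\bigg|_{\varepsilon=0}=(e_t^\top A_0^{d-1}\beta)(\gamma A_0^{d-1}e_t)=:\kappa.
\]
We may assume that some shortest path from $t$ to $m$ arrives through a neighbor of $a$. Then $\kappa$ has a pole at $\theta=0$, with residue the nonzero polynomial $(e_t^\top A_0^{d-1}\beta_a)(\gamma_aA_0^{d-1}e_t)$. In particular, $\partial\kappa/\partial\theta\not\equiv0$.

At $\varepsilon=0$, the Jacobian matrix of these functions with respect to $(\varepsilon,A_0,\theta)$ is block triangular. By Lemma~\ref{lem:dimension} for $G/ab$, its generic rank is at least $1+\bigl(2(|E|-1)+|S|\bigr)+1$. So $\dim c(\Pat(G))\ge2|E|+|S|$, and Lemma~\ref{lem:dimension} shows that $(G,S)$ is rigid.
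\end{proof}

The third operation creates rigidity: we do not assume that the initial network is rigid.

\begin{proposition}[Attaching leaves]\label{prop:leaves}
Let $(\Gamma,S)$ be a network such that, for every vertex $v$, the set $N(v)$ is linked to $S-v$ in $\Gamma-v$. Let $\Gamma^\circ$ be obtained by attaching one new hidden leaf to each hidden vertex of $\Gamma$. Then $(\Gamma^\circ,S)$ is rigid.
\end{proposition}

\begin{proof}
Let $V$ and $U$ refer to $\Gamma$. Index the new leaves by $U$, and let $J$ be the $V\times U$ inclusion matrix. Choose $A_0\in\Pat(\Gamma)$ and a diagonal matrix $\Lambda=\operatorname{diag}(\lambda_w)_{w\in U}$ jointly generic. For
\[
A=\begin{pmatrix}A_0&J\\0&\Lambda\end{pmatrix}\in\Pat(\Gamma^\circ)\qquad\text{and}\qquad X=\begin{pmatrix}X_0&Y\\Z&R\end{pmatrix}\in\lie_S,
\]
we compute
\[
[A,X]=\begin{pmatrix}[A_0,X_0]+JZ&\ A_0Y-Y\Lambda-X_0J+JR\\ \Lambda Z-ZA_0&[\Lambda,R]-ZJ\end{pmatrix}.
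\]
Assume that $[A,X]\in\Pat(\Gamma^\circ)$. Row $w$ of $Z$ vanishes on $S$, and its product with $\lambda_wI-A_0$ vanishes outside $\{w\}$. So $Z=0$ by Lemma~\ref{lem:link}. The lower-right block now shows that $R$ is diagonal. What remains is the following linear system in $(X_0,Y)$:
\begin{equation}\label{eq:reduced}
[A_0,X_0]\in\Pat(\Gamma),\qquad (A_0Y-Y\Lambda-X_0J)_{iw}=0\quad\text{for } i\neq w.
\end{equation}
Every pair with $X_0$ diagonal and $Y=0$ is a solution, and we must show that there are no others. This is a rank condition on~\eqref{eq:reduced}, so it suffices to check it for $\Lambda=0$.

Pad $Y$ with zero columns to obtain a $V\times V$ matrix in $\lie_S$. For $\Lambda=0$, the system says that $A_0Y=X_0-D$ for some diagonal $D\in\lie_S$, and hence that
\[
A_0[A_0,Y]=[A_0,A_0Y]=[A_0,X_0]-[A_0,D]\in\Pat(\Gamma).
\]
The rows in $S$ of both $A_0Y$ and $YA_0$ vanish. So, column $v$ of $[A_0,Y]$ is a vector $\zeta$ that vanishes on $S$ and for which $A_0\zeta$ is supported on $N(v)\cup\{v\}$. Column $v$ of $A_0$ is supported on this set too. Lemma~\ref{lem:link}, applied in the network $(\Gamma-v,S-v)$, therefore shows that $\zeta$ vanishes outside $\{v\}$. Thus $[A_0,Y]$ is diagonal.

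We claim that, for generic $A_0$, the only $Y\in\lie_S$ with $[A_0,Y]$ diagonal is $Y=0$. Again, one example suffices. Take a spanning forest of $\Gamma$ with one terminal in each tree, and a generic matrix on this forest. The forest is rigid by Proposition~\ref{prop:add}, so $Y$ is diagonal. The off-diagonal entries of the commutator then force the diagonal of $Y$ to be constant on each tree, hence zero. This proves the claim. So $Y=0$ and $X_0=D$.
\end{proof}

\section{Rigidity of anchored networks}\label{sec:local}

In this section, we prove the local version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:local}
Let $\Delta\ge3$. Every $\Delta^{357}$-anchored network of maximum degree at most $\Delta$ is rigid.
\end{theorem}

The plan is to delete a sparse set of compartments so that leaves appear throughout the graph, and then to contract edges until Proposition~\ref{prop:leaves} applies. The difficulty is that the number of deleted compartments is unbounded, while the connectivity at our disposal is bounded. We overcome it by means of the following result~\cite{GJKV}.

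\begin{proposition}[Garamv\"olgyi, Jord\'an, Kir\'aly, and Vill\'anyi]\label{prop:packing}
Every $10tk(k+1)$-connected graph contains $t$ edge-disjoint spanning subgraphs that are generically rigid as bar-joint frameworks in $\mathbb R^k$.
\end{proposition}

We need only two standard facts about such subgraphs (see~\cite[\S2.1]{GJKV}): their edge sets are precisely the spanning sets of a matroid, and they are $k$-connected.

\begin{lemma}\label{lem:rainbow}
Color the edges of a $10tk(k+1)$-connected graph so that each color is used at most $t$ times. Then some $k$-connected spanning subgraph uses each color at most once.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank function of the matroid just mentioned, and $r$ its rank. By Proposition~\ref{prop:packing}, there are $t$ disjoint bases; let $L$ be their union. For every edge set $F$,
\[
\rho(F)+\#\{\text{colors used outside }F\}\ \ge\ \frac{|L\cap F|}{t}+\frac{|L\setminus F|}{t}\ =\ r.
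\]
By the matroid intersection theorem~\cite{Edmonds}, some base has all its colors distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Set
\[
q=\Delta^4,\quad \ell=\Delta^{25},\quad k=\Delta^{52},\quad M=\Delta^{115},\quad b=\Delta^{242},\quad K_0=Mb=\Delta^{357}.
\]

\emph{Step 1: We may assume that all hidden vertices have degree at least $3$.} A hidden leaf can be deleted, by Proposition~\ref{prop:add}. An edge at a hidden vertex of degree $2$ can be contracted, by Proposition~\ref{prop:split}. Neither operation increases the maximum degree, and both leave the network $K_0$-anchored. Indeed, we may choose the paths from a cycle to $S$ so that they meet the cycle only in their first vertices, and then no hidden vertex of degree at most $2$ is an end of a path.

\smallskip
\emph{Step 2: Balls, clusters, and blocks.} Choose a maximal set of \emph{centers} that are at distance at least $4$ from $S$ and at least $9$ from each other. A \emph{ball} is the set of vertices within distance $3$ of a center, and its \emph{ports} are the vertices at distance exactly $4$. Each ball induces a tree without terminals, with at most $q$ vertices and at most $q$ ports. Distinct balls are not adjacent, and each port has exactly one neighbor in the union of the balls. Let $G_1$ be obtained from $G$ by deleting all balls.

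We claim that, for each $m\le M$, the vertices of $G_1$ can be partitioned into connected parts of size at most $m^2\Delta^{12}$, each of which contains either exactly one terminal, or no terminal and at least $m$ ports.

By maximality of the set of centers, each vertex of $G_1$ is within distance $4$, in $G_1$, of a terminal or port. Breadth-first search from these vertices partitions $G_1$ into connected \emph{cells} of size at most $\Delta^5$, one for each vertex that is a terminal or port. As \emph{seeds}, take the cells with terminals, together with a maximal family of disjoint connected unions of exactly $m$ other cells. Each component of the rest of $G_1$ consists of fewer than $m$ cells. It is adjacent to a seed: otherwise it is a component of $G_1$ with minimum degree at least $2$, and so contains a cycle of length less than $m\Delta^5\le K_0$. Attach each such component to an adjacent seed. The resulting parts have size at most $m\Delta^5+(m\Delta^6)(m\Delta^5)\le m^2\Delta^{12}$, as claimed.

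We use two such partitions. The parts for $m=q$ are \emph{clusters}, and have size at most $\Delta^{20}$. The parts for $m=M$ are \emph{blocks}, and have size at most $b$.

\smallskip
\emph{Step 3: Choosing the connections that must survive.} Define a simple graph $B$ whose vertices are the blocks and $M+1$ extra vertices. The extra vertices are joined to each other and to all blocks with terminals. Two blocks are joined if an edge of $G$ connects them. Each edge defined so far receives its own color. Any other two blocks are joined if they contain ports of a common ball, and this edge is colored by one such ball. Each color is used at most $q^2$ times.

We claim that $B$ is $M$-connected. Delete a set $\mathcal Z$ of fewer than $M$ vertices. The remaining extra vertices and the remaining blocks with terminals lie in one component. Suppose that there is another component, and let $W$ be the union of its blocks and all balls adjacent to them. Then $W$ is connected in $G$, has no terminal, and has at least $M$ vertices. All its outside neighbors lie in the union $Z$ of the blocks in $\mathcal Z$, and $|Z|<Mb=K_0$. So $W\cup Z$ induces a forest. The tree on $W$ has all degrees at least $3$ in $G$, so more than $M$ edges leave it. Two of them enter the same block of $\mathcal Z$. This gives a cycle in $W\cup Z$, a contradiction.

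As $M\ge10q^2k(k+1)$, Lemma~\ref{lem:rainbow} yields a $k$-connected spanning subgraph $B_0$ of $B$ that uses each color at most once. If a ball is the color of an edge of $B_0$, we \emph{reserve} one of its ports in each of the two blocks joined by that edge.

\smallskip
\emph{Step 4: Creating leaves.} Each cluster without a terminal contains at least $q$ ports, and each ball has at most $q$ ports. By Hall's theorem, we can assign distinct adjacent balls to these clusters. For each assigned ball, also reserve a port in its cluster.

An assigned ball has at most three reserved ports, and at least six vertices at distance $2$ from its center. Choose one of these vertices, $z$, that is on none of the paths from the center to the reserved ports, and delete the neighbors of $z$ at distance $3$ from the center. The rest of the ball is connected, is still adjacent to its reserved ports, and has $z$ as a leaf. Call $z$ a \emph{probe}. Let $G_0$ be the graph that results from doing this in all assigned balls.

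We claim that every induced subgraph $G'$ of $G$ that contains $G_0$ is a $k$-anchored network. Every path of blocks in $B_0$ can be realized in $G_0$, using only these blocks and the balls that color its edges. So each component of $G'$ has a terminal. Now let $C$ be a cycle of $G'$, and let $Z$ be a set of fewer than $k$ vertices. For each vertex of $Z$ in a block, discard that block. For each vertex of $Z$ in a ball that colors an edge of $B_0$, discard one end of that edge. Fewer than $k$ blocks are discarded. The cycle $C$ has length at least $K_0$, and at most seven consecutive vertices of $C$ lie in balls. So $C$ meets at least $K_0/(8b)\ge k$ blocks, one of which is not discarded. As $B_0$ is $k$-connected, there is a path of undiscarded blocks in $B_0$ from this block to a block with a terminal. It yields a path from $C$ to $S$ in $G_0-Z$, which proves the claim.

We also note the following. If we delete from such a $G'$ those probes that are leaves, then the network remains $k$-anchored, and all its hidden vertices have degree at least $2$. This holds because no vertex other than a probe has lost more than one of its neighbors in $G$.

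\smallskip
\emph{Step 5: Applying the three operations.} Add what is left of each assigned ball, except its probe, to its cluster. Add each unassigned ball to some adjacent cluster. The enlarged clusters are connected and have at most $\Delta^{20}(1+q)\le\ell$ vertices. Contract each of them, one edge at a time. No triangle ever occurs, because $G$ has no cycle of length at most $3\ell$. This turns $G_0$ into a graph $\Gamma^\circ$ as in Proposition~\ref{prop:leaves}, with the probes as the attached leaves.

The network $\Gamma$ is $(k/\ell)$-anchored and has maximum degree at most $\Delta\ell<k/\ell$. Its hidden vertices have degree at least $2$, since each contraction replaces two degrees $d,d'$ by $d+d'-2$ and changes no others. By Lemma~\ref{lem:fan} and Proposition~\ref{prop:leaves}, the network $\Gamma^\circ$ is rigid. By Proposition~\ref{prop:split}, so is $(G_0,S)$.

Finally, restore the deleted vertices one at a time. Let $w$ be the latest, and $G'$ the current graph. Apply Lemma~\ref{lem:fan} to $G'$ without those probes that are still leaves; none of them is adjacent to $w$. It shows that $N(w)$ is linked to $S$ in $G'-w$. So Proposition~\ref{prop:add} applies at every step, and $(G,S)$ is rigid.
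\end{proof}

\section{Results on global identifiability and recovery of the graph}\label{sec:global}

We now show that rigidity of certain submodels forces uniqueness among all rivals (Theorem~\ref{thm:spread}), and then deduce Theorem~\ref{thm:main}.

\begin{defn}\label{def:spread}
A terminal $v$ of a network $(G,S)$ is \emph{transparent} if
\begin{enumerate}
\item its hidden neighbors are pairwise nonadjacent, and
\item $(G-v,S-v)$ is a network that is rigid with spare edges joining all pairs of hidden neighbors of $v$.
\end{enumerate}
The set $S$ \emph{spreads} if it can be enlarged to $V$ by repeatedly turning all neighbors of a transparent terminal into terminals.
\end{defn}

A transparent terminal stays transparent when $S$ grows, so every superset of a spreading set spreads. Also, a network with a transparent terminal $v$ is rigid. Indeed, for $X\in\lie_S$, deleting row and column $v$ commutes with forming $[A,X]$.

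\begin{theorem}\label{thm:spread}
Let $\M$ be a connected bidirectional model with graph $G$ and terminal set $S$. If $S$ spreads, then conclusions (1)--(3) of Theorem~\ref{thm:main} hold for generic parameter values.
\end{theorem}

The proof compares tangent spaces at a generic point, as in Connelly's work on global rigidity~\cite{Connelly}. Dimension counts like the one in Step~2 have also been used to study sparsest causal models~\cite{Asiaee}.

\begin{proof}
Let $A$ be the compartmental matrix of $\M$. Let a rival have directed graph $G'=(V',E')$ and matrix $A'$.

\smallskip
\emph{Step 1: In proving (1), we may assume that $A$ is generic in $\Pat(G)$.} Consider the map that sends the rates, a scalar $\mu$, and an invertible diagonal matrix $D$ to $D(A+\mu I)D^{-1}$. By the Perron--Frobenius theorem, a real matrix in $\Pat(G)$ with positive entries on all edges has a positive left eigenvector. So its column sums become zero after a shift and a diagonal conjugation. Hence the map has Zariski dense image in $\Pat(G)$, and takes generic points to generic points. Choose $\mu$ and $D$ generically. Apply the same shift to $A'$, and conjugate it by a diagonal matrix that agrees with $D$ on $S$. The two transfer functions remain equal, and statement (1) for the new matrices implies it for the old ones. In Steps 2--4, the matrix $A'$ is an arbitrary element of $\Pat(G')$ with $H_{A'}=H_A$.

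\smallskip
\emph{Step 2: The rival has $|V|$ compartments and $2|E|$ edges.} Let $G''=(V'',E'')$ be the subgraph of $G'$ induced by the vertices that can both be reached from $S$ and reach $S$. Restricting $A'$ to $V''$ does not change its transfer function. Let $h$ send a matrix to the $S\times S$ blocks of its first $r$ powers, for a sufficiently large $r$. By (R1), the maps $h$ and $c$ have the same fibers on the minimal matrices in $\Pat(G)$. As $(G,S)$ is rigid, Lemma~\ref{lem:dimension} gives $\dim h(\Pat(G))=2|E|+|S|$. On the other hand, $h$ is invariant under rescaling of the hidden variables, which acts freely at a generic point of $\Pat(G'')$. So
\[
\dim h(\Pat(G''))\le|E''|+|S|\le2|E|+|S|.
\]
The Zariski closure of $h(\Pat(G''))$ is irreducible, is defined over $\Q$, and contains $h(A)$. Since $A$ is generic, it contains $h(\Pat(G))$. Hence the two closures coincide, and $|E''|=2|E|$. It follows that $G''=G'$. Comparing the generic ranks of the Hankel matrices, by (R1) and (R2), we obtain $|V'|=|V|$.

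We identify $V'$ with $V$. By (R1), we have $A'=TAT^{-1}$ for some $T\in\T_S$.

\smallskip
\emph{Step 3: An inclusion of tangent spaces.} We claim that
\begin{equation}\label{eq:tangent}
T^{-1}\Pat(G')\,T\ \subseteq\ \Pat(G)+[A,\lie_S].
\end{equation}
Let $\mathcal V(G)$ be the Zariski closure of the image of the conjugation map on $\T_S\times\Pat(G)$, and define $\mathcal V(G')$ likewise. Both varieties are irreducible, $\T_S$-invariant, and defined over $\Q$. The fibers of both maps have dimension at least $|U|$, because diagonal conjugation preserves both patterns. So both varieties have dimension at most $|U|^2+2|E|+|S|$. At $(I,A)$, the differential of the first map has image $\Pat(G)+[A,\lie_S]$, which by rigidity has exactly this dimension. As the generic point $A$ of $\Pat(G)$ lies in $\mathcal V(G')$, we have $\mathcal V(G)\subseteq\mathcal V(G')$, and so the two varieties are equal.

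The singular locus of $\mathcal V(G)$ is a proper $\T_S$-invariant subvariety defined over $\Q$, so it does not contain $A$. Thus the tangent space of $\mathcal V(G)$ at $A$ is $\Pat(G)+[A,\lie_S]$. The linear space $T^{-1}\Pat(G')T$ passes through $A$ and lies in $\mathcal V(G')=\mathcal V(G)$. This proves~\eqref{eq:tangent}.

\smallskip
\emph{Step 4: Recognizing one hidden compartment.} If $S\ne V$, then some transparent terminal $v$ has a hidden neighbor. The sum $\sum_{w\in U}A_{vw}A_{wv}$ is nonzero, and it is invariant under conjugation by $\T_S$. So there is a hidden vertex $w'$ such that $v\to w'$ and $w'\to v$ are both edges of $G'$. Put $x=T^{-1}e_{w'}$ and $y^\top=e_{w'}^\top T$. These vectors vanish on $S$, and $y^\top x=1$. By~\eqref{eq:tangent}, each of the three matrices
\[
xe_v^\top,\qquad e_vy^\top,\qquad xy^\top
\]
has the form $W+[A,X]$ with $W\in\Pat(G)$ and $X\in\lie_S$.

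Consider the first matrix, and delete row and column $v$. The matrix becomes zero, so $X$ is diagonal by rigidity of $(G-v,S-v)$. Hence $xe_v^\top\in\Pat(G)$, which means that $x$ is supported on the hidden neighbors of $v$. The second matrix gives the same conclusion for $y$. The off-diagonal entries of the third matrix therefore lie on the spare edges of Definition~\ref{def:spread}. So its $X$ is diagonal too, and $xy^\top\in\Pat(G)$. As the hidden neighbors of $v$ are pairwise nonadjacent, $xy^\top$ is diagonal. It has rank one and trace one, so it equals $e_we_w^\top$ for some $w\in U$.

Relabel the rival so that $w'=w$. Then $T$ commutes with $e_we_w^\top$, and after rescaling the rival's variable $w$ we have $T\in\T_{S\cup\{w\}}$. The set $S\cup\{w\}$ spreads, so we can repeat Steps 3 and 4 with this set in place of $S$. We eventually reach $T=I$. Then $A\in\Pat(G')$, so $G'$ contains all $2|E|$ directed edges of $G$, and it has no others. This proves (1).

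\smallskip
\emph{Step 5: The rates.} We return to the original compartmental matrices. After relabeling, $A'=DAD^{-1}$, where $D=\operatorname{diag}(d)$ and $d=1$ on $S$. Let $\mathbf 1$ be the all-ones vector. The row vector $\mathbf 1^\top A$ vanishes outside $Leak$, and $d^\top A=\mathbf 1^\top A'D$ vanishes outside the rival's leak set $Leak'$. If $Leak\cup Leak'$ is linked to $S$, then Lemma~\ref{lem:link} gives $d-\mathbf 1=0$, and so $A'=A$.

Every subset of $S$ is linked to $S$. So is every set of at most two vertices. Otherwise, by Menger's theorem, some $G-z$ has a component without terminals. The spreading process could first enter this component only from $z$, but $z$ cannot be transparent before the component has a terminal. This proves (2).

Finally, any parameter vector in the same fiber of $c$ defines a rival with the same graph and leak set. By (2), it arises by a relabeling, which must belong to $\operatorname{Aut}(\M)$. Conversely, $\operatorname{Aut}(\M)$ preserves $c$ (cf.~\cite{Clemens}). This proves (3).
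\end{proof}

\begin{rmk}[Testing the criterion]
Transparency is a rank condition on a matrix of polynomial size whose entries are linear in $A$. It can be tested at a random integer point, and a successful test is a proof. By monotonicity, the order in which terminals are added is immaterial. So, whether $S$ spreads can be decided in randomized polynomial time.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\Delta^{358}$. By Theorem~\ref{thm:spread}, and because $G$ is connected, it suffices to show that for every $S'\supseteq S$, every $v\in S'$ is transparent in $(G,S')$. Edges between terminals do not affect transparency, so we delete the edges within $S$. The network $(G,S')$ is then $K$-anchored.

Let $w_1,\dots,w_r$ be the hidden neighbors of $v$. As there are no short cycles, they are pairwise nonadjacent, and the nonempty sets $N(w_i)-v$ are pairwise disjoint. Let $G_0=G-\{v,w_1,\dots,w_r\}$. Contracting $\{v,w_1,\dots,w_r\}$ gives a $\lceil K/(\Delta+1)\rceil$-anchored network without hidden leaves, in which the new vertex has degree at most $\Delta^2$. By Lemma~\ref{lem:fan}, the set of its neighbors is linked to $S'-v$ in $G_0$. In particular, $(G_0,S'-v)$ is a network. It is $(K-\Delta-1)$-anchored, and hence rigid by Theorem~\ref{thm:local}.

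Now add $w_1,\dots,w_r$ in order, with spare edges joining all pairs. When $w_i$ is added, its neighbors, including those along spare edges, form the set
\[
(N(w_i)-v)\cup\{w_1,\dots,w_{i-1}\}.
\]
This set is linked to $S'-v$: use the paths above from $N(w_i)-v$, and for each $j<i$ prepend $w_j$ to the path from one vertex of $N(w_j)-v$. By Proposition~\ref{prop:add}, the network $(G-v,S'-v)$ is rigid with these spare edges. So $v$ is transparent.
\end{proof}

\section{Examples}\label{sec:examples}

This section establishes the entries of Table~\ref{table:families} and examines the hypotheses of Theorem~\ref{thm:main}. For $\eta>0$, a graph is an \emph{$\eta$-expander} if every set $Y$ of at most half of its vertices has at least $\eta|Y|$ neighbors outside $Y$.

\begin{corollary}\label{cor:expander}
Let $G$ be an $\eta$-expander with all degrees between $2$ and $\Delta$, and let $g=K(\Delta)(1+1/\eta)$. If $|S|\ge g$ and $S$ contains every cycle of length less than $g$, then conclusions (1)--(3) of Theorem~\ref{thm:main} hold. In particular, if $G$ has girth at least $g$, then they hold for every set of at least $g$ terminals.
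\end{corollary}

\begin{proof}
Suppose that a set $Z$ of fewer than $K$ vertices separates a cycle $C$ from $S$. Let $R$ be the union of the components of $G-Z$ without terminals, and $R'$ the union of the others. By expansion, one of $R$ and $R'$ has fewer than $K/\eta$ vertices. It is not $R'$, because $S\subseteq R'\cup Z$. So the cycle $C\subseteq R\cup Z$ has length less than $g$. Thus $C$ lies in $S$ and is exempt in Theorem~\ref{thm:main}.
\end{proof}

\begin{eg}[Random regular graphs]\label{ex:random}
Fix $\Delta\ge3$. With probability tending to $1$, a uniformly random $\Delta$-regular graph on $n$ vertices is an $\eta$-expander for some fixed $\eta>0$~\cite{Bollobas} and has no nontrivial automorphism. Also, the expected number of its cycles of each fixed length is bounded (see~\cite{Wormald} for both facts). So, for each $\epsilon>0$, there is a constant $C(\Delta,\epsilon)$ such that, for all large $n$, Corollary~\ref{cor:expander} applies to at least a $1-\epsilon$ fraction of these graphs with at most $C(\Delta,\epsilon)$ terminals. For models with at most one leak, these terminals determine the graph and all $\Delta n$ flow rates.

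By contrast, in a zero forcing process that starts from $S$, at most $|S|$ colored vertices have uncolored neighbors at any time. Stopping halfway shows that a zero forcing set of an $\eta$-expander has at least $\eta\lfloor n/2\rfloor$ vertices.
\end{eg}

Our next application has many short cycles and involves no large constants.

\begin{proposition}[Grids]\label{prop:grid}
Let $G$ be the grid on $\{0,\dots,m-1\}\times\{0,\dots,n-1\}$, where $m,n\ge3$. Then the set $S=\{0,1\}^2$ of four compartments spreads. Hence conclusions (1)--(3) of Theorem~\ref{thm:main} hold, and with at most one leak the model is generically globally identifiable.
\end{proposition}

\begin{proof}
Call a network \emph{good} if it is rigid and every pair of its vertices is linked to the terminals. A network without hidden vertices is good. By Proposition~\ref{prop:add} and Menger's theorem, a network stays good when we add a path between two distinct old vertices through at least one new hidden vertex. So it stays good when we add a \emph{strip}: a path of at least two new hidden vertices that are joined by rungs to distinct old vertices. Rungs other than the first and last may be missing.

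We first process $v=(i,0)$ for $i=1,\dots,m-1$ in order. At stage $i$, the terminals are those in $S$, the vertices $(t,0)$ with $t\le i$, and the vertices $(t,1)$ with $t<i$. Build $G-v$ from its terminals as follows. Add the remaining vertices in the first $\max(i,2)$ columns as horizontal strips. Add the other columns, without their vertices in row $0$, as vertical strips. The result is good. Now add $(t,0)$ for $t=i+1,\dots,m-1$. The neighbors of the first of these, including along the spare edge, lie in the linked pair $\{(i,1),(i+1,1)\}$. Each later one has neighbors $(t-1,0)$ and $(t,1)$, which are linked by way of $(t-1,1)$ and $(t,1)$. By Proposition~\ref{prop:add}, the terminal $v$ is transparent. After the last stage, rows $0$ and $1$ consist of terminals.

Next, assume that the terminals are rows $0,\dots,j$, where $j<n-1$. Let $v=(i,j)$, which has only one hidden neighbor. If $0<i<m-1$, build $G-v$ by adding the hidden rows as strips, the first with one rung missing. Otherwise, add the hidden rows without column $i$, and then add the hidden part of column $i$ as a strip or as a single leaf. So every vertex in row $j$ is transparent, and $S$ spreads by induction on $j$. Finally, only the identity automorphism fixes $S$ pointwise.
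\end{proof}

\begin{eg}[Hidden leaves]
Theorem~\ref{thm:main} fails if hidden leaves are allowed. Take $S=\{1\}$ and no leaks. The mammillary model $2\rightleftarrows1\rightleftarrows3$ has
\[
\frac{1}{H(s)}=s+\frac{a_{21}s}{s+a_{12}}+\frac{a_{31}s}{s+a_{13}}.
\]
For the generic catenary model $1\rightleftarrows2\rightleftarrows3$, the function $1/H(s)$ vanishes at $0$, equals $s+O(1)$ at infinity, and has two simple finite poles. So it has the same form, and the mammillary model is a rival with a different graph.
\end{eg}

\begin{eg}[Dependence on the degree]
The number of terminals must grow with $\Delta$. By (R1), the transfer functions of $n\times n$ matrices form a family of dimension $n^2-(n-|S|)^2<2n|S|$. A $\Delta$-regular model has at least $\Delta n$ parameters, so it can be locally identifiable only if $|S|>\Delta/2$.
\end{eg}

\section{Discussion}\label{sec:discussion}

We gave a condition on the graph of a bidirectional model under which generic input-output data determine the rates and also single out the graph among all graphs with at most as many edges. Some bound on the number of edges is unavoidable, since edges of rate zero can always be added. As anticipated in~\cite{GHMS}, submodels carry the needed information: rank conditions on the submodels obtained by deleting one compartment yield a global statement about the whole model.

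Our results concern exact data and generic rates, and they give no bound on the sensitivity to noise. They also assume that the true model is bidirectional and that each terminal has both an input and an output. It would be interesting to remove these assumptions, and to close the gap between the lower bound $\Delta/2$ and our value of $K(\Delta)$. The large exponent comes entirely from Section~\ref{sec:local}, and a positive answer to the following question would make that section unnecessary.

\begin{question}
Is every network $(\Gamma,S)$ that satisfies the hypothesis of Proposition~\ref{prop:leaves} already rigid, before any leaves are attached?
\end{question}

\end{document}
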